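\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\bP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\g{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fL{\mathfrak{L}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fw{\mathfrak{w}}
\newcommand\fz{\mathfrak{z}}
\newcommand\so{\mathfrak{so}}
\renewcommand\H{\mathrm{H}}
\newcommand\ten{\otimes}
\newcommand\Fr{\mathrm{Fr}}
\newcommand\vol{\mathrm{vol}}
\newcommand\gr{\mathrm{gr}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Symm{\mathrm{Symm}}
\newcommand\Aut{\mathrm{Aut}}
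\newcommand\half{\tfrac{1}{2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We prove Bondal's bound $\dim D_{2k}\ge 2k+1$ for every Poisson structure on a smooth quadric of dimension $n$ with $2k<n\le 4k+9$, and for all $n>2k$ when every holomorphic vector field with a rational Hamiltonian is nilpotent.
\end{abstract}

\title{Degeneracy loci of Poisson structures on quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{Bon}, Bondal conjectured that the degeneracy loci of a Poisson structure $\pi$ on a Fano manifold $X$ are much larger than a count of equations suggests. Writing $D_{2k}(\pi)$ for the locus where $\pi$ has rank at most $2k$, the conjecture is that
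\[
\dim D_{2k}(\pi)\ge 2k+1 \qquad\text{whenever } 0\le 2k<\dim X.
\]
For the largest proper degeneracy locus, this follows from Bott's vanishing theorem \cite{Pol,Bea}. The conjecture was proved for fourfolds in \cite{GP} and for fivefolds in \cite{DPPT}. In higher dimensions, those papers give the bound for $2k\ge \dim X-5$, while \cite{Aza} shows that it holds for at least one of $D_{2k-2}$ and $D_{2k}$ when these differ.

We study the conjecture on a smooth complex quadric $Q$ of arbitrary dimension $n$, with no restriction on the rank of $\pi$, and show that:
\begin{enumerate}
\item The bound holds for every $\pi$ when $n\le 4k+9$. This proves the conjecture for quadrics of dimension at most $9$, and covers the upper half of the range of $k$ in every dimension.
\item The bound holds for every $k$ unless some rational function on $Q$ has a Hamiltonian vector field which is holomorphic and not nilpotent. In particular, the conjecture holds for $\pi$ if $\Aut(Q,\pi)$ contains no copy of $\Gm$, or if the rank of $\pi$ does not drop along a divisor.
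\end{enumerate}
This falls short of the whole conjecture for quadrics. The case not settled is that in which $n\ge 4k+10$ and such a vector field exists, with a non-zero eigenvalue of multiplicity at least $2k+6$.

If the bound fails, then there is a Poisson subvariety $Z$ whose regular part $U$ contains a complete subvariety of dimension greater than the codimension of the symplectic leaves. Bott's theorem excludes this when the modular vector field is tangent to the leaves \cite{GP}. Otherwise, the method of \cite{DPPT} needs a closed positive current directed by the leaves, and these leaves may be Zariski dense. We look for no such current, working instead with the formal neighbourhood of $U$ in $Q$.

Our first step is to take the Zariski closure of the Hamiltonian flows in a bundle of formal frames, as in Malgrange's Galois theory of foliations \cite{Mal,CD}. This gives a Lie algebra $\fp$ of formal Poisson vector fields which is transitive along $U$. Positivity of the tangent bundle of $Q$ and Kodaira vanishing then show that each element of $\fp$ is algebraic, up to a vector field with a meromorphic Hamiltonian. This step is modelled on the algebraisation theorems for formal functions in \cite{Har,HM}.

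The meromorphic Hamiltonians give a central extension of $\fp$, analogous to that of \cite{Kos}, and hence a closed $2$-form on the frame bundle. Contracting this form gives a class in $\H^1(U)$ which is annihilated by the hyperplane class. The hard Lefschetz theorem makes the class vanish on complete linear sections, and this forces $Z$ into an eigenspace of a Hamiltonian vector field. That eigenspace is isotropic, which accounts for the number $4k+9$.

Section \ref{framesn} constructs the subvariety $Z$ and the Lie algebra $\fp$. Section \ref{algsn} contains the algebraicity results, of which the main ones are Propositions \ref{tensorprop} and \ref{algprop}. In Section \ref{boundsn}, the central extension is constructed in Lemma \ref{jacobilemma}. Theorem \ref{mainthm} then describes any counterexample to the bound, and Corollary \ref{maincor} gives the statements above.

\tableofcontents

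\section{Invariant subvarieties and their frames}\label{framesn}

Fix a complex vector space $V$ of dimension $n+2\ge 5$ with a non-degenerate quadratic form $q$, and a Poisson structure $\pi$ on the quadric $Q\subset \bP(V)$. Write $L:=\cO_Q(1)$, let $C\subset V\setminus\{0\}$ be the cone over $Q$, and let $E$ be the Euler vector field. The graded ring $A:=\Gamma(C,\cO_C)=\C[V]/(q)$ is a unique factorisation domain. Taking the residue along $q=0$ gives a volume form $\vol$ on $C$, which is $\so(V)$-invariant and of weight $n$ for $\Gm$.

We write $X_h:=\{h,-\}$, so that $[X_h,X_{h'}]=X_{\{h,h'\}}$.

\subsection{The Poisson structure on the cone}

The following is the standard Poisson module structure on the canonical bundle (cf.\ \cite{Pol,GP}).

\begin{lemma}\label{liftlemma}
There is a unique $\Gm$-invariant Poisson structure $\Pi$ on $C$ which lifts $\pi$ and whose Hamiltonian vector fields preserve $\vol$.
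\end{lemma}
\begin{proof}
Over a small open set $B\subset Q$, we have $C=B\times\Gm$ and $\vol=t^{n-1}dt\wedge\mu$, for a volume form $\mu$ on $B$. The modular vector field $\xi(f):=\mathrm{div}_{\mu}X_f$ preserves $\pi$ and $\mu$ \cite{Wei}. An invariant lift is determined by the brackets $\{f,t\}$ for $f\in\cO_B$, and $X_f$ preserves $\vol$ precisely when $\{f,t\}=-\frac1n\xi(f)t$. This bracket is Poisson because $\xi$ preserves $\pi$, and $X_{\log t}=\frac1n\xi$ also preserves $\vol$. The local lifts glue by uniqueness.
\end{proof}

The coefficients of $\Pi$ in linear coordinates lie in $A_2$.

\begin{definition}\label{udef}
Let $2\rho$ be the generic rank of $\Pi$, and let $u\in A$ be the greatest common divisor of the coefficients of $\Pi^{\rho}$. Thus $u$ is homogeneous, and $\Pi^{\rho}/u$ has no zeros in codimension one.
\end{definition}

\begin{definition}
Let $\cD$ be the sheaf on $Q$ of $\Gm$-invariant vector fields on $C$ spanned over $\C$ by $E$, the fields $X_f$ for $f\in\cO_Q$, and the fields $X_{\log t}$ for local generators $t$ of $L$. Say that a closed subset of $Q$ is invariant if its cone is preserved by $\cD$.
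\end{definition}

Sections of $\cD$ preserve both $\Pi$ and $E$. Invariant subsets are unions of symplectic leaves, the loci $D_{2k}(\pi)$ are invariant, and the irreducible components and singular locus of an invariant subset are invariant \cite{Sei}.

\subsection{Minimal invariant subvarieties}\label{minsn}

From here until Theorem \ref{mainthm}, we assume that $0\le 2k<n$ and
\[
\dim D_{2k}(\pi)\le 2k.
\]
Choose an irreducible invariant subvariety $Z\subset Q$ whose dimension $d$ is minimal subject to $d\ge 2k+1$. Let $2r$ be the generic rank of $\pi$ along $Z$. Since $Z\not\subset D_{2k}(\pi)$, we have $r\ge k+1$.

\begin{definition}
Let $U\subset Z$ consist of the smooth points at which $\pi$ has rank $2r$, and let $\tilde U\subset C$ be its cone.
\end{definition}

By minimality, $\dim(Z\setminus U)\le 2k$. Moreover, \emph{$U$ has no proper non-empty closed invariant subset}, since such a subset would contain a leaf of dimension $2r>2k$.

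\begin{definition}
By a complete section $W$, we mean a transverse intersection of $Z$ with a linear subspace of codimension $2k+1$ which misses $Z\setminus U$. It is smooth and projective, of dimension
\[
w:=d-2k-1\ge d-2r+1.
\]
\end{definition}

By Bertini's theorem, a general linear subspace through any given point $x\in U$ defines a complete section, whose tangent space is a general $w$-dimensional subspace of $T_xU$.

We will use Bott's vanishing theorem \cite{Bot} in the following form.

\begin{lemma}\label{bottlemma}
If $\cE\subset T_U$ is a subbundle of corank $e$, and $\gamma\in \H^1(U,\Omega^1_U)$ maps to zero in $\H^1(U,\cE^*)$, then $\gamma^{e+1}=0$ in $\H^{e+1}(U,\Omega_U^{e+1})$.
\end{lemma}
\begin{proof}
The class lifts to $\H^1(U,(T_U/\cE)^*)$, and $\Lambda^{e+1}(T_U/\cE)^*=0$.
\end{proof}

In particular, this applies to the first Chern class of a line bundle with a partial connection along $\cE$.

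\begin{definition}
Write $\cF\subset T_U$ for the symplectic foliation, and $H\subset T_{\tilde U}$ for the image of $\Pi^{\sharp}$. Let $\cG\subset T_U$ be the image of $H$, and let $c$ be its corank.
\end{definition}

The loci where $H$ or $\cG$ drops rank are invariant, so both are subbundles. By the formulae in Lemma \ref{liftlemma}, $\cG$ is spanned by $\cF$ and the modular vector field.

\begin{proposition}\label{numprop}
The Euler field lies in $H$, and $1\le c\le w-2$. In particular, $w\ge3$ and $d\ge 2k+4$. Moreover, $Z$ is not a linear subspace.
\end{proposition}
\begin{proof}
The locus where $E\in H$ is closed and invariant. If it were empty, then $H$ would define a partial connection on $L$ along $\cG$. Since $c\le d-2r<w$, Lemma \ref{bottlemma} would give $c_1(L|_W)^w=0$, contradicting ampleness. Thus $E\in H$. As $H$ has even rank, $\cG$ has rank $2r+1$, so $c=d-2r-1\le w-2$.

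If $c=0$, then $\tilde U$ has a $\Gm$-invariant symplectic form. Its contraction with $E$ descends to a nowhere zero $1$-form $\alpha$ on $U$. Up to sign, the connecting homomorphism of
\[
0\to\Omega^2_U\to(\Omega^2_{\tilde U})^{\Gm}\xrightarrow{\iota_E}\Omega^1_U\to0
\]
is multiplication by $c_1(L)$, so $\alpha\wedge c_1(L)=0$ in $\H^1(U,\Omega^2_U)$. For a general complete section we have $\alpha|_W\ne0$, and this contradicts the hard Lefschetz theorem because $w\ge2$. Hence $c\ge1$.

Finally, $\det\cF$ is trivial, so the Bott connection gives $\det T_U$ a partial connection along $\cF$. If $Z$ were linear, then $\det T_U\cong L^{d+1}$, and Lemma \ref{bottlemma} would again give $c_1(L|_W)^w=0$.
\end{proof}

\subsection{Formal frames}

The infinite-dimensional spaces below are countable inverse limits of finite-dimensional ones, or unions of such spaces when we allow poles of unbounded order. All linear maps are continuous. Maps between the inverse limits have closed image, and surjections have continuous sections, which can be chosen equivariant for a reductive group.

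\subsubsection{The Galois reduction}

Write $R:=\C[[z_0,\ldots,z_n]]$, with maximal ideal $\fm$, and let $\fw$ be the Lie algebra of continuous derivations of $R$.

\begin{definition}
A frame $p$ at $y\in\tilde U$ is an isomorphism $p^*\colon\hat\cO_{C,y}\to R$, with inverse denoted by $p_*$. Write $\Fr=\varprojlim_j\Fr_j$ for the bundle of frames over $\tilde U$, where $\Fr_j$ is the principal $\Aut(R/\fm^{j+1})$-bundle of $j$-jets.
\end{definition}

Note that these are frames for $C$, not for $\tilde U$. As in \cite{GK}, there is a canonical $\fw$-valued $1$-form $\theta$ on $\Fr$, injective on tangent spaces, with
\begin{equation}\label{thetaeq}
d(p^*T)=\theta\cdot p^*T,\qquad d\theta=\half[\theta,\theta]
\end{equation}
for all local tensor fields $T$ on $C$, the dot denoting the Lie derivative. Each section $\zeta$ of $\cD$ lifts canonically to a vector field on $\Fr$. The lift preserves $\theta$ and commutes with $\Aut(R)$, and $\theta$ takes the value $p^*\zeta$ on it.

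\begin{proposition}\label{frameprop}
There is an inverse limit $P=\varprojlim_jP_j$ of smooth connected closed subvarieties $P_j\subset\Fr_j$, preserved by $\cD$, such that:
\begin{enumerate}
\item $P\to\tilde U$ is a principal bundle for a closed subgroup $G\subset\Aut(R)$;
\item every regular function on $P$ annihilated by $\cD$ is constant;
\item $\theta$ identifies all the spaces $T_pP$ with the same closed $G$-stable Lie subalgebra $\fp\subset\fw$.
\end{enumerate}
\end{proposition}
\begin{proof}
Inductively, choose $P_j$ minimal among the non-empty closed subsets of the preimage of $P_{j-1}$ which are preserved by $\cD$. By minimality it is irreducible and smooth, and it is $\Gm$-stable because $E\in\cD$. Each translate $P_jg$ is either equal to $P_j$ or disjoint from it. The non-empty fibres of $P_j\to\tilde U$ are therefore single orbits of the stabiliser $G_j$ of $P_j$.

The image of $P_j$ in $U$ and its complement are constructible, and are preserved by the local flows of $\cD$. Each is thus empty or dense, so the complement is empty. The locus where $P_j\to\tilde U$ is not smooth is a proper closed subset preserved by $\cD$, so is also empty. Hence $P_j$ is a principal $G_j$-bundle. Its image in $P_{j-1}$ is a closed subbundle preserved by $\cD$, so equals $P_{j-1}$. This gives (1), with $G=\varprojlim_jG_j$.

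Part (2) follows by applying minimality to level sets. For (3), the subspace $\theta(T_pP_j)\subset\fw/\fm^j\fw$ is constant along the flows of $\cD$. Minimality shows first that its dimension is constant, and then that the resulting map to a Grassmannian is constant. It follows from \eqref{thetaeq} that the limit $\fp$ is a subalgebra.
\end{proof}

By part (2), $p^*\Pi$ and $p^*E$ are independent of $p\in P$. We denote them simply by $\Pi$ and $E$. They are fixed by $G$ and annihilated by $\fp$, and $E$ lies in the centre of $\fp$.

Set $G^+:=G\times\Gm$. Then $P\to U$ is a principal $G^+$-bundle, the factor $\Gm$ preserves $\theta$, and $\theta$ identifies the Lie algebra of $G^+$ with
\[
\g^+:=\g\oplus\C E\subset\fp.
\]
The group $G$ has finitely many components, since the kernel of $G\to G_1$ is pro-unipotent.

\subsubsection{Hamiltonian vector fields and characters}

\begin{definition}
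Set $\fh:=\{X_h : h\in R,\ Eh\in\C\}$.
\end{definition}

Any such $h$ is approximated to arbitrary order by functions $p^*(f+a\log t)$, for $f\in\cO_Q$ and $a\in\C$. Thus $\fh$ is a closed $G$-stable ideal of $\fp$.

By a $G$-module, we will mean a countable inverse limit $M$ of finite-dimensional algebraic representations. Letting $\Gm$ act trivially, we have an associated pro-vector bundle $M_U$ on $U$. Each $\lambda\in\mathrm{Hom}(G^+,\Gm)\ten\C$ has a Chern class $c_1(\lambda)$, and we also regard $\lambda$ as a functional on $\g^+$.

\begin{lemma}\label{charlemma}
If $\lambda$ vanishes on $\fh\cap\g^+$, then $c_1(\lambda)^{w-1}=0$ on every complete section.
\end{lemma}
\begin{proof}
The Atiyah extension of $P$ is $0\to\g^+_U\to\fp_U\to T_U\to0$, and its pushout along $\lambda$ represents $c_1(\lambda)$. Since $\fh_U$ maps onto $\cG$ with kernel $(\fh\cap\g^+)_U$, the pushout splits over $\cG$. Now apply Lemma \ref{bottlemma}, using $c+1\le w-1$.
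\end{proof}

\section{Algebraicity of formal symmetries}\label{algsn}

For this section, fix a complete section $W$ and a frame $p_0\in P$ lying over it. Up to a unit, $p^*u$ is the greatest common divisor of the coefficients of $\Pi^\rho$ in $R$, so the ideal it generates is independent of $p$. We write $u$ also for $p_0^*u$. A tensor field on $C$ will be called algebraic if its coefficients lie in $A[u^{-1}]$. Note that $E$ acts semisimply on algebraic tensor fields.

\subsection{Positivity and vanishing}

\subsubsection{The cotangent bundle of the cone}

Write $\Omega_C$ for the vector bundle on $Q$ whose sections are the $\Gm$-invariant $1$-forms on $C$.

\begin{lemma}\label{poslemma}
Take $a\ge0$ and $j>6aw$. If $\cE$ is a non-zero subbundle of $(\Omega_C^{\ten j}\ten L^a)^{\oplus b}$ on $W$, then $c_1(\cE)^{w-1}\ne0$.
\end{lemma}
\begin{proof}
Since $\so(V)$ acts transitively on $C$, the bundle $\Omega_C$ embeds in the trivial bundle with fibre $\so(V)^*\cong\Lambda^2V$. Its fibre at $[y]$ is $y\wedge V$. Choose a Hermitian metric on $V$, with Fubini--Study form $\omega$. For a unit vector $y$, we represent tangent vectors at $[y]$ by vectors $\tau$ orthogonal to $y$, and identify real $(1,1)$-forms with Hermitian forms so that $\omega(\tau)=|\tau|^2$.

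For $e$ orthogonal to $y$, the second fundamental form of $\Omega_C$ in the direction $\tau$ sends $y\wedge e$ to $\tau\wedge e$, and
\[
|\tau\wedge e|^2=|\tau|^2|e|^2-|\langle\tau,e\rangle|^2.
\]
The second fundamental form of $(\Omega_C^{\ten j})^{\oplus b}$ is a sum of $j$ mutually orthogonal terms of this kind. On a unit vector, its squared norm therefore has the form $j(\omega-\varrho)(\tau)$, with $\varrho$ semipositive of trace at most $1$.

The first Chern form of the dual of a subbundle of a trivial bundle is the squared norm of the second fundamental form. Apply this to $\cE\ten L^{-a}$, whose second fundamental form has the one above as a component. We find that $c_1(\cE^*)/(j\operatorname{rk}\cE)$ is represented by a form
\[
\gamma\ge(1-a/j)\omega-\varrho,
\]
with $\varrho$ again semipositive of trace at most $1$. The eigenvalues $\lambda_1\le\ldots\le\lambda_w$ of $\gamma$ relative to $\omega$ thus satisfy $\lambda_1\ge-a/j$ and $\lambda_2\ge\frac12-a/j\ge\frac13$. Now, $\gamma^{w-1}\wedge\omega$ is a positive multiple of
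\[
\lambda_2\cdots\lambda_w\Bigl(1+\lambda_1\sum_{i\ge2}\lambda_i^{-1}\Bigr)\omega^w,
\]
and the bracket is at least $1-3aw/j>0$. Hence $\int_W\gamma^{w-1}\wedge\omega>0$.
\end{proof}

\subsubsection{Jets modulo polynomials}

\begin{definition}
Let $J$ be the pro-vector bundle on $Q$ obtained by descending the $\Gm$-equivariant bundle with fibres $\hat\cO_{C,y}$. For $m\ge2$, let $J_{>m}$ be its quotient by the subbundle of restrictions of polynomials on $V$ of degree at most $m$.
\end{definition}

Taylor expansion identifies the corresponding quotient for formal functions on $V$ with
\[
J^V_{>m}=\prod_{j>m}\Symm^j(V^*)\ten L^{-j}.
\]
A polynomial vanishing on a formal germ of $C$ is divisible by $q$, so we have an exact sequence
\begin{equation}\label{jetseq}
0\to J^V_{>m-2}\ten L^{-2}\xrightarrow{\ q\ }J^V_{>m}\to J_{>m}\to0.
\end{equation}

For pro-vector bundles on $W$, write $\Ext^i$ for the \v Cech cohomology of the sheaf of continuous homomorphisms, with respect to a finite affine cover. The sequence \eqref{jetseq}, and those associated to short exact sequences of $G$-modules, split over affine open sets. They therefore give long exact sequences of these groups.

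\begin{definition}
Say that a $G$-module $M$ is tame if there exists $j_0\ge 2$ with
\[
\H^i(W,M_W^{\vee}\ten L^{-j})=0\qquad\text{for all } i\le2,\ j\ge j_0,
\]
where $M_W^\vee$ is the continuous dual of $M_W:=M_U|_W$.
\end{definition}

Extensions of tame modules are tame. Since $w\ge3$, finite-dimensional modules are tame by Serre duality and Serre vanishing. By Kodaira vanishing, $M$ is also tame if the bundles associated to its finite-dimensional quotients all become iterated extensions of flat line bundles on a finite \'etale cover of $W$.

\begin{lemma}\label{extlemma}
If $M$ is tame and $m\ge a+j_0$, with $a \ge 0$, then $\Ext^i(M_W,J_{>m}\ten L^a)=0$ for $i=0,1$.
\end{lemma}
\begin{proof}
After twisting by $L^a$, the first two terms of \eqref{jetseq} are products of line bundles $L^{-j}$ with $j>j_0$. Thus $\Ext^i(M_W,-)$ vanishes on both of them for $i\le2$.
\end{proof}

\subsection{Invariant tensors}

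\begin{proposition}\label{tensorprop}
For $N,i\ge0$, the space
\[
M:=\{T\in u^{-N}\Lambda^i_R\fw\ :\ \fh\cdot T=0,\ E\cdot E\cdot T=0\}
\]
is finite-dimensional. For each $T\in M$, there is an algebraic polyvector field $\tilde T$ of weight zero with $T=p^*\tilde T$ for all $p\in P$. In particular, $G$ and $\fp$ act trivially on $M$.
\end{proposition}
\begin{proof}
Filter the $G$-module $M$ by the order of vanishing of $u^NT$. Taking the leading term of $u^Np_*T$ realises $(\gr^jM)_U$ as a subbundle of $\Symm^j\Omega_C\ten\Lambda^iV\ten L^a$, for $a=i+N\deg u$.

Write an element of $\fh\cap\g^+$ as $\eta+sE$, with $\eta\in\g$ and $s\in\C$. It annihilates $M$, so $\eta$ acts on $M$ as $-sE$, which is nilpotent. The character $\det\gr^jM$ of $G^+$ thus vanishes on $\fh\cap\g^+$. Lemmas \ref{charlemma} and \ref{poslemma} then force $\gr^jM=0$ for $j>6aw$, so $M$ is finite-dimensional.

By Lemma \ref{extlemma}, the map $M_W\to J_{>m}\ten\Lambda^iV\ten L^a$ given by $T\mapsto u^Np_*T$ vanishes for large $m$. Hence $p_{0*}T$ is the germ of an algebraic field $\tilde T$. Since $E$ acts semisimply on such fields, $\tilde T$ has weight zero, so it is annihilated by $\cD$. By Proposition \ref{frameprop}, $p^*\tilde T$ is independent of $p$. This gives invariance under $G$, and invariance under $\fp$ follows from \eqref{thetaeq}.
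\end{proof}

\begin{definition}
Define spaces of Casimirs and of Hamiltonians by
\begin{align*}
\cK_N&:=\{h\in u^{-N}R\ :\ X_h=0,\ Eh=0\},\\
\cH_N&:=\{h\in u^{-N}R\ :\ Eh\in\cK_N\},
\end{align*}
and set $\cK:=\bigcup_N\cK_N$ and $\cH:=\bigcup_N\cH_N$.
\end{definition}

The case $i=0$ of Proposition \ref{tensorprop} shows that the kernel of $h\mapsto X_h$ on $\cH_N$ is $\cK_N$. It also shows that $\cK_N$ is a finite-dimensional space of algebraic functions of weight zero, on which $G$ and $\fp$ act trivially. In particular, $\cK_0=\C$ and $X(\cH_0)=\fh$. The space $\cH$ is closed under the Poisson bracket and under the actions of $G$ and $\fp$.

\begin{lemma}\label{tamelemma}
The $G$-module $\fp/(\fp\cap X(\cH_1))$ is tame.
\end{lemma}
\begin{proof}
Hamiltonian vector fields satisfy $X_h\wedge\Pi^\rho=0$. For $\eta\in\fp$, it follows that $\eta\wedge\Pi^\rho$ is annihilated by $\fh$ and $E$. Set $\fp_1:=\{\eta\in\fp:\eta\wedge\Pi^\rho=0\}$. By Proposition \ref{tensorprop}, $\fp/\fp_1$ is a finite-dimensional trivial $G$-module, and $[\fp,\fp]\subset\fp_1$.

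Take $\eta,\eta'\in\fp_1$. Over the fraction field of $R$, both lie in the image of $\Pi^\sharp$, so we may write $\eta=\Pi^\sharp\alpha$. Because $\eta$ preserves $\Pi$, the form $d\alpha$ vanishes on this image. Thus
\[
[\eta',\eta]=\Pi^\sharp\bigl(d(\alpha(\eta'))+\iota_{\eta'}d\alpha\bigr)=X_h,\qquad h:=\alpha(\eta').
\]
We also have $h\Pi^\rho=\pm\rho\,\eta\wedge\eta'\wedge\Pi^{\rho-1}$, which gives $uh\in R$ and $Eh=0$. Hence $\fp_1$ acts trivially on $M:=\fp_1/(\fp\cap X(\cH_1))$.

The identity component $G^{+,0}$ of $G^+$ therefore acts on $M$ through a commutative quotient. Each finite-dimensional quotient of $M$ is thus an iterated extension of characters of $G^{+,0}$, whose differentials vanish on $\g^+\cap\fp_1$. Such a differential extends to a functional $\lambda$ on $\fp/\fp_1$. The form $\lambda(\theta)$ is closed and invariant, so defines a flat connection on the associated line bundle over the finite \'etale cover $P/G^{+,0}$ of $U$. This shows that $M$ is tame, and the result follows.
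\end{proof}

\subsection{Poisson vector fields}

\begin{proposition}\label{algprop}
Let $\fa\subset\fb\subset\fp$ be closed $G$-submodules, with $\fa\subset X(\cH_N)$ and $\fb/\fa$ tame. For each $\eta\in\fb$, there is then an algebraic Poisson vector field $\zeta$ of weight zero, with $u^{2N}\zeta$ regular on $C$, such that
\[
p^*\zeta\in\eta+X(\cH_{2N})\qquad\text{for all }p\in P.
\]
\end{proposition}
\begin{proof}
Set $e:=N\deg u$, and take $m\ge e+j_0$, with $j_0$ as in the definition of tameness for $\fb/\fa$. Since $u^Np_*\cK_N$ consists of polynomials of degree $e$, the formula $X_h\mapsto u^Np_*h$ defines a map
\[
\Lambda\colon\fa_W\to J_{>m}\ten L^e.
\]
By the case $i=1$ of Lemma \ref{extlemma}, $\Lambda$ extends to $\fb_W$.

The operator $f\mapsto u^{2N}X_{f/u^N}=u^NX_f-fX_{u^N}$ raises the degree of a polynomial by at most $e+1$. We thus have well-defined maps
\begin{align*}
\fb_W&\to J_{>m+e+1}\ten V\ten L^{2e+1}, & \eta&\mapsto u^{2N}\bigl(p_*\eta-X_{\Lambda(\eta)/u^N}\bigr),\\
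\fb_W&\to J_{>m}\ten L^e, & \eta&\mapsto(E-e)\Lambda(\eta).
\end{align*}
Both vanish on $\fa_W$, so both are zero by the case $i=0$ of Lemma \ref{extlemma}.

Evaluating at $p_0$, we can therefore write $p_{0*}\eta=\zeta+X_h$, where $u^Nh$ is a formal function, and $u^{2N}\zeta$ and $u^NEh$ are polynomial. After moving an algebraic function from $h$ to $\zeta$, we may assume that $Eh$ has weight zero. Now $[E,\eta]=0$ gives $[E,\zeta]=-X_{Eh}$. The right-hand side has weight zero and the left-hand side has no component of weight zero, so both vanish. Thus $p_0^*h\in\cH_N$, and $\zeta$ is a Poisson vector field of weight zero.

For each Hamiltonian field $X_f\in\cD$, we have $[X_f,\zeta]=-X_{\zeta f}$, where $\zeta f$ has weight zero and $u^{2N}\zeta f$ is regular. The class of $p^*\zeta$ modulo the closed subspace $X(\cH_{2N})$ is therefore a function on $P$ annihilated by $\cD$. By Proposition \ref{frameprop}, it is constant.
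\end{proof}

\begin{lemma}\label{hamlemma}
If $\zeta$ is an algebraic vector field of weight zero with $p^*\zeta\in X(\cH_N)$ for all $p\in P$, then $\zeta=X_g$ for an algebraic function $g$ of weight zero.
\end{lemma}
\begin{proof}
Write $p^*\zeta=X_{h(p)}$, with $h(p)\in\cH_N$ determined modulo $\cK_N$. For large $m$, the functions $u^Np_*h(p)$ define a section of $J_{>m}\ten L^{N\deg u}$ over $W$, which vanishes by Lemma \ref{extlemma}. Thus $g:=p_{0*}h(p_0)$ is algebraic. Since $E^2g=0$, it has weight zero.
\end{proof}

\begin{corollary}\label{abcor}
The ideal $\fn:=\fp\cap X(\cH)$ is closed and of finite codimension in $\fp$, and both $G$ and $\fp$ act trivially on $\fp/\fn$.
\end{corollary}
\begin{proof}
By Lemma \ref{tamelemma}, we may apply Proposition \ref{algprop} with $\fb=\fp$, $\fa=\fp\cap X(\cH_1)$ and $N=1$. The fields $\zeta$ of weight zero with $u^2\zeta$ regular form a finite-dimensional space. Thus the closed subspace $\fp\cap X(\cH_2)\subset\fn$ already has finite codimension. Triviality of the actions follows from the constancy of $p^*\zeta$ modulo $X(\cH_2)$, using \eqref{thetaeq}.
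\end{proof}

\section{Degeneracy loci on quadrics}\label{boundsn}

Applying \cite{Mos} successively to the groups $G_j$, choose a Levi decomposition $G=K\ltimes G_u$, with $K$ reductive and $G_u$ pro-unipotent. Set $K^+:=K\times\Gm$, with Lie algebra $\fk^+=\fk\oplus\C E$. Each formula in this section involves poles of bounded order, so the $\cK$-valued forms which occur take values in a finite-dimensional space $\cK_N$.

\subsection{The central extension}

By Corollary \ref{abcor}, we may choose $K$-invariant elements $\eta_1,\ldots,\eta_l\in\fp$ lifting a basis of $\fp/\fn$. We may also choose $K$-invariant functions $f_{ij}=-f_{ji}\in\cH$ with $[\eta_i,\eta_j]=X_{f_{ij}}$.

\begin{definition}
Define a skew-symmetric bracket on $\fL:=\cH\oplus\bigoplus_i\C\eta_i$ by
\[
[h,h']:=\{h,h'\},\qquad[\eta_i,h]:=\eta_i(h),\qquad[\eta_i,\eta_j]:=f_{ij}.
\]
Let $\varpi\colon\fL\to\fw[u^{-1}]$ be given by $h\mapsto X_h$ and $\eta_i\mapsto\eta_i$.
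\end{definition}

The map $\varpi$ preserves brackets, and its kernel $\cK$ is central. The group $K$ acts on $\fL$ by automorphisms, and $[x,h]=\varpi(x)h$ for $x\in\fL$ and $h\in\cH$. In particular, the Jacobiator $\mathrm{Jac}$ of $\fL$ vanishes whenever one of its arguments lies in $\cH$.

Choose a $K$-equivariant linear section $\eta\mapsto\hat\eta$ of $\varpi$ over $\fp$, and let $\hat\theta$ be the resulting lift of $\theta$. Write $a_i$ for the coefficient of $\eta_i$ in $\hat\theta$. These $1$-forms are closed, because $\fp/\fn$ is abelian.

Let $\zeta_i$ be an algebraic vector field associated to $\eta_i$ as in the proof of Corollary \ref{abcor}. Using a $K$-equivariant section of $h\mapsto X_h$, lift $p^*\zeta_i$ to a regular function
\[
\hat\zeta_i\colon P\to\eta_i+\cH_2\subset\fL
\]
which is $K$-equivariant and $\Gm$-invariant. By \eqref{thetaeq}, the forms
\[
b_i:=d\hat\zeta_i-[\hat\theta,\hat\zeta_i],\qquad F:=d\hat\theta-\half[\hat\theta,\hat\theta]
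\]
take values in $\cK$. The forms $a_i$, $b_i$ and $F$ are all $K^+$-invariant.

\begin{lemma}\label{jacobilemma}
The bracket on $\fL$ satisfies the Jacobi identity, and the forms $b_i$ and $F$ are closed.
\end{lemma}
\begin{proof}
The function $[\hat\zeta_i,\hat\zeta_j]$ takes values in some $\cH_N$ and lifts $p^*[\zeta_i,\zeta_j]$. By Lemma \ref{hamlemma}, $[\zeta_i,\zeta_j]=X_{g_{ij}}$ with $g_{ij}$ algebraic of weight zero. Thus
\[
\kappa_{ij}:=[\hat\zeta_i,\hat\zeta_j]-p^*g_{ij}
\]
is a $\Gm$-invariant regular function from $P$ to $\cK$. Since $\cK$ is central,
\[
d\kappa_{ij}=[[\hat\theta,\hat\zeta_i],\hat\zeta_j]+[\hat\zeta_i,[\hat\theta,\hat\zeta_j]]-[\hat\theta,[\hat\zeta_i,\hat\zeta_j]]=\pm\sum_sa_s\,\mathrm{Jac}(\eta_s,\eta_i,\eta_j).
\]
The forms $a_s$ vanish on the Hamiltonian fields in $\cD$, so $\kappa_{ij}$ is constant by Proposition \ref{frameprop}. As the $a_s$ are pointwise linearly independent, $\mathrm{Jac}=0$. It then follows that
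\[
db_i=-\half[[\hat\theta,\hat\theta],\hat\zeta_i]+[\hat\theta,[\hat\theta,\hat\zeta_i]]=0,\qquad dF=-\half[[\hat\theta,\hat\theta],\hat\theta]=0.\qedhere
\]
\end{proof}

We identify elements of $\fk^+$ with vertical vector fields on $P$. Since $P$ is connected, a closed $K^+$-invariant $1$-form takes constant values on them, and these values define a $K$-invariant functional on $\fk^+$.

\begin{lemma}\label{contractlemma}
For $x\in\fk$, we have $\iota_xF=\sum_ib_i(x)\,a_i$.
\end{lemma}
\begin{proof}
Let $\delta\colon\fL\to\cK$ be the difference between the infinitesimal action of $x$ and the operator $[\hat x,-]$. It vanishes on $\cH$. Equivariance of $\hat\zeta_i$ gives $b_i(x)=\delta(\hat\zeta_i)=\delta(\eta_i)$. Equivariance of $\hat\theta$ and Cartan's formula give $\iota_xF=\delta(\hat\theta)=\sum_ia_i\delta(\eta_i)$.
\end{proof}

\subsection{The central element $S$}

Write $\fk^+=\fz\oplus\fk'$, where $\fz$ is the space of $K$-invariants and $\fk'\subset\fk$ is its $K$-stable complement. Projection along $\fk'\oplus\g_u$ identifies $\fz^*$ with $\mathrm{Hom}(G^+,\Gm)\ten\C$. Let $\chi\in\fz^*$ be the coefficient of $E$, so that $c_1(\chi)=\pm c_1(L)$.

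\begin{definition}
Let $\fz_0\subset\fz$ be the annihilator of the kernel of $c_1\colon\fz^*\to\H^2(U,\C)$.
\end{definition}

\begin{lemma}\label{Slemma}
There exists $S\in\fz_0$ with $\chi(S)=1$ and $[S,\fp]\subset\fh$.
\end{lemma}
\begin{proof}
Let $\fa:=\{x\in\g^+:[x,\fp]\subset\fh\}$, which contains $\fh\cap\g^+$. This is the Lie algebra of the kernel of the action of $G^+$ on $\fp/\fh$, a closed normal subgroup. By conjugacy of Levi subgroups at each finite level, $\fa=(\fa\cap\fk^+)\oplus(\fa\cap\g_u)$. Since $\fa$ is $K$-stable, its projection to $\fz$ is thus $\fa\cap\fz$.

If $\chi$ vanished on $\fa\cap\fz_0$, we could write $\chi=\lambda_0+\lambda_1$, with $\lambda_0$ vanishing on $\fz_0$ and $\lambda_1$ on $\fa\cap\fz$. Then $c_1(\lambda_0)=0$, while $\lambda_1$ vanishes on $\fh\cap\g^+$. Lemma \ref{charlemma} would give $c_1(L|_W)^{w-1}=0$, contradicting ampleness.
\end{proof}

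Fix such an element $S$. The finitely many scalar or $\cK$-valued forms which we use are all pulled back from some $P_j$. Choose a $C^\infty$ reduction $P_c\subset P_j$ of this bundle over $U$ to a maximal compact subgroup of $K^+$, and a connection on $P_c$ with curvature $\Theta$. The kernel of $c_1$ is defined over $\mathbb{Q}$. After adding a $\fz$-valued $1$-form on $U$ to the connection, we may therefore assume that $\Theta$ takes values in $\fz_0\oplus\fk'$.

\begin{proposition}\label{psiprop}
We have $S\in\fn$. On $P_c$, the form $\psi:=\iota_SF$ descends to a closed $\cK$-valued $1$-form on $U$, whose restriction to every complete section is exact.
\end{proposition}
\begin{proof}
Let $b$ be a closed invariant $1$-form, with associated functional $\lambda\in\fz^*$. Subtracting from $b$ the $\lambda$-component of the connection gives a form on $U$ with differential $-\lambda(\Theta)$. Thus $c_1(\lambda)=0$, so $b$ vanishes on $\fz_0\oplus\fk'$.

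Applied to the forms $a_i$, this gives $a_i(S)=0$, so $S\in\fn$. Applied to the forms $b_i$, it combines with Lemma \ref{contractlemma} to give $\iota_xF=0$ for $x\in(\fz_0\cap\fk)\oplus\fk'$. Hence
\[
\iota_xF=\chi(x)\psi\qquad\text{for all }x\in\fz_0\oplus\fk'.
\]

The form $\psi$ is closed and invariant, because $F$ is so and $S$ is $K$-invariant. We have $\psi(S)=0$, and $\psi(x)=-\sum_ib_i(x)a_i(S)=0$ for $x\in\fk$. Since $\fk^+=\fk\oplus\C S$, it follows that $\psi$ descends to $U$.

The horizontal part $F^h$ of $F$ also descends to $U$. Evaluating the equation $dF=0$ on three horizontal vector fields gives
\[
dF^h=\pm\chi(\Theta)\wedge\psi,
\]
so $[\psi]\cup c_1(L)=0$ in $\H^3(U,\C)\ten\cK$. On a complete section $W$, the hard Lefschetz theorem makes $c_1(L)\colon\H^1(W,\C)\to\H^3(W,\C)$ injective, so $[\psi|_W]=0$.
\end{proof}

\subsection{The dimension bound}

\begin{proposition}\label{vprop}
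There is an algebraic function $g$ of weight zero for which $v:=X_g$ is regular on $C$ and satisfies $v(y)=y$ for all $y\in\tilde U$.
\end{proposition}
\begin{proof}
Since $S$ is $K$-invariant and $[S,\fp]\subset\fh$, the space $\fh+\C S$ is a $G$-submodule of $\fp$. Apply Proposition \ref{algprop} with $\fa=\fh$, $\fb=\fh+\C S$ and $N=0$. This gives a regular vector field $v$ of weight zero on $C$, with
\[
p^*v=S+X_{f(p)},\qquad f(p)\in\cH_0.
\]
We normalise $f(p)$ to vanish at the origin. This determines it, so $f$ is regular, $K$-equivariant and $\Gm$-invariant.

Because $S\in\fn$, its lift $\hat S$ is a $K$-invariant element of $\cH$, and $p^*v$ has Hamiltonian $\hat S+f(p)$. By Lemma \ref{hamlemma}, $v=X_g$ with $g$ algebraic of weight zero. Then
\[
\kappa:=p^*g-\hat S-f
\]
is a $K^+$-invariant function from $P$ to $\cK$. Since $\fp$ annihilates $\cK$, \eqref{thetaeq} gives
\[
d\kappa=\theta\cdot\hat S+\theta\cdot f-df,
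\]
where $d$ is the exterior derivative on $P$. On the other hand, write $S=E+S'$ with $S'\in\fk$, and let $h_\theta$ be the $\cH$-component of $\hat\theta$. Since $\hat\theta$ is $K$-equivariant and $\Gm$-invariant, Cartan's formula gives
\[
\psi=S'\cdot h_\theta-[\hat S,\hat\theta]=S'\cdot h_\theta+\theta\cdot\hat S.
\]

For $N$ large, choose a $K$-invariant functional $\ell$ on $u^{-N}R$ which extends evaluation at the origin on $R$. Then $\ell(S'\cdot h_\theta)=0$ and $\ell(df)=0$, so the last two equations give
\begin{equation}\label{betaeq}
\beta:=(\theta\cdot f)(0)=d\ell(\kappa)-\ell(\psi).
\end{equation}
At a frame $p$ over $y$, the form $\beta$ is the pullback of the complex-linear covector
\[
\beta_p\in T_y^*\tilde U
\]
given by differentiating the formal function $p_*f(p)$ at $y$.

Now let $W$ be any complete section, with cone $\tilde W$. By \eqref{betaeq} and Proposition \ref{psiprop}, the restriction of $\beta$ to $P_c|_W$ is $d\varphi$ for a smooth function $\varphi$ on $W$. Since each $\beta_p$ is complex-linear, $\varphi$ is holomorphic, and hence locally constant. Thus $\beta_p$ vanishes on $T_y\tilde W$ for all $p\in P_c|_W$.

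As $S'$ vanishes at the origin, we have
\[
v(y)-y=\Pi^\sharp(\beta_p)\in H_y.
\]
This vector is therefore orthogonal to $H_y\cap T_y\tilde W$ for the symplectic form on $H_y$, and it does not depend on $W$. Since $w>c$, the spaces $H_y\cap T_y\tilde W$ span $H_y$ as $W$ varies among the complete sections through $[y]$. Hence $v(y)=y$.
\end{proof}

\begin{theorem}\label{mainthm}
Let $\pi$ be a Poisson structure on a smooth quadric $Q\subset\bP(V)$ of dimension $n\ge3$, and suppose that $\dim D_{2k}(\pi)\le2k$ for some $k$ with $0\le2k<n$. Then there is a rational function $g$ on $Q$, with poles only along $u=0$, whose Hamiltonian vector field is an element $v\in\so(V)$ with
\[
\dim\ker(v-1)\ge2k+6.
\]
In particular, $n\ge4k+10$.
\end{theorem}
\begin{proof}
Take $Z$ as in \S\ref{minsn}, and $g$ and $v$ as in Proposition \ref{vprop}. A regular vector field of weight zero on $C$ is linear, so $v\in\so(V)\oplus\C E$. Being Hamiltonian on a dense open set, $v$ preserves $\vol$ by Lemma \ref{liftlemma}. Since $E$ does not, we have $v\in\so(V)$.

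Set $V_1:=\ker(v-1)$. By Proposition \ref{vprop}, $Z\subset\bP(V_1)$. By Proposition \ref{numprop}, $Z$ is not linear and has dimension at least $2k+4$, so $\dim V_1\ge2k+6$. Finally, for $y,y'\in V_1$, the bilinear form associated to $q$ satisfies
\[
0=q(vy,y')+q(y,vy')=2q(y,y').
\]
Thus $V_1$ is isotropic, and $n+2\ge2\dim V_1\ge4k+12$.
\end{proof}

\begin{corollary}\label{maincor}
Let $\pi$ be a Poisson structure on a smooth quadric $Q$ of dimension $n$, and take $0\le2k<n$. Then $\dim D_{2k}(\pi)\ge2k+1$ in each of the following cases:
\begin{enumerate}
\item $n\le4k+9$;
\item every holomorphic vector field on $Q$ with a rational Hamiltonian is nilpotent;
\item $\Aut(Q,\pi)$ contains no copy of $\Gm$;
\item $\pi$ has generic rank $2s>0$, and the modular residue $\xi\wedge\pi^{s-1}$ of \cite{GP} is non-zero at the generic point of every divisor on which $\pi^s$ vanishes;
\item $\pi$ is a limit of Poisson structures satisfying (2), (3) or (4).
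\end{enumerate}
\end{corollary}
\begin{proof}
For $n=1$ we have $\pi=0$, and for $n=2$ the bivector $\pi$ is a section of an ample line bundle, so assume that $n\ge3$. Cases (1) and (2) are immediate from Theorem \ref{mainthm}. Case (3) implies (2), since the semisimple part of a vector field preserving $\pi$ generates a torus in $\Aut(Q,\pi)$.

In case (4), the modular vector field is tangent to the leaves of maximal dimension, so $\xi\wedge\pi^s=0$. The local formula in Lemma \ref{liftlemma} then gives $\rho=s$ and
\[
\Pi^s=\pi^s\pm\tfrac sn\,E\wedge\xi\wedge\pi^{s-1}.
\]
By hypothesis, this has no zeros in codimension one, so $u$ is constant. The function $g$ of Theorem \ref{mainthm} would then be constant, giving $v=0$, which is impossible.

Case (5) follows from upper semicontinuity of $\dim D_{2k}(\pi)$ as a function of $\pi$.
\end{proof}

\begin{remark}
Vector fields of the kind excluded in case (2) do exist. On a standard affine cell $\C^n\subset Q$, let $v$ be a semisimple rotation in the coordinates $x_2,\ldots,x_n$. Then $\pi=\partial_{x_1}\wedge v$ extends to a Poisson structure on $Q$ for which $v$ has Hamiltonian $x_1$. Theorem \ref{mainthm} says that any counterexample to the conjecture on a quadric must have a symmetry of this type, but we have not been able to exclude such counterexamples for $n\ge4k+10$.
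\end{remark}

\end{document}
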